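\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\CL{{\rm{CL}}}

\begin{document}

\title[Conjugator length in the model filiform groups]{Conjugator length in the model filiform groups: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridson and Riley showed that the conjugator length function of the model filiform group $\G_d=\Z^d\rtimes_\phi\Z$ grows like $n^d$. We give a short proof from first principles. It rests on one estimate: in a suitably weighted norm on $\Z^d$, every power $\phi^k$ with $|k|\le n$ is within $1/2$ of the identity.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification: 20F65, 20F10, 20F18}\\[3pt]
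\noindent\emph{Key words and phrases:} conjugator length, model filiform groups, unipotent automorphisms
\end{abstract}

\maketitle

\section{Introduction}

If two elements of a finitely generated group are conjugate, how far must one look to find an element that conjugates one to the other? The answer is recorded by the \emph{conjugator length function}. Writing $\ell$ for word length, $\CL(n)$ is the maximum of $\min\{\ell(w) \mid uw=wv\}$ over all conjugate pairs $u,v$ with $\ell(u),\ell(v)\le n$. The survey \cite{BRS} describes the geometry behind this invariant and many examples.

In finitely generated nilpotent groups $\CL(n)$ is bounded by a polynomial \cite{MMNV}, but its exact growth is a subtle matter. Already in class $2$ it can grow like $n^\alpha$ for any integer $\alpha\ge 2$ \cite{BR2}, and indeed for any rational $\alpha\ge2$ \cite{DV}. This article concerns the model filiform groups $\G_d=\Z^d\rtimes_\phi\Z$, which are nilpotent of class $d$. The group $\G_d$ is generated by a basis $a_1,\dots,a_d$ of $\Z^d$ and an element $t$ that acts by
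$$
t^{-1}a_it=\phi(a_i)=a_ia_{i+1}\quad (i<d),\qquad t^{-1}a_dt=\phi(a_d)=a_d .
$$
We take $d\ge 2$ throughout, as $\G_1=\Z^2$ is abelian and has $\CL\equiv 0$. Our purpose is to give a short proof of the following theorem, with explicit constants.

\begin{theorem}[Bridson--Riley \cite{BR}]\label{t:main}
For every $d\ge 2$ we have $\CL_{\G_d}(n)\simeq n^d$.
\end{theorem}

The substance of the theorem is the upper bound. In \cite{BR} this is proved by induction on $d$: a conjugator is lifted from $\G_{d-1}=\G_d/\langle a_d\rangle$ and the resulting central error is then corrected. That argument calls on the Dehn function of $\G_{d-1}$, a description of centralisers, bounds on the lengths of roots, a quantitative B\'ezout lemma, and distortion estimates derived from the Hilbert--Waring Theorem. The proof below needs neither the induction nor any of these tools.

Our starting point is instead the standard treatment of conjugacy in cyclic extensions, in which one reduces the $t$-exponent of a conjugator and is left with a twisted conjugacy equation. This appears in the work of Bogopolski, Martino, Maslakova and Ventura \cite{BMMV}. Sale \cite{Sale} used it to bound conjugator length, in particular in $\Z^d\rtimes_\theta\Z$ for certain diagonalisable $\theta$, and Cavallo and Kahrobaei \cite{CK} used it to solve the conjugacy problem in $\Z^d\rtimes_\theta\Z$ in polynomial time. What we add is the observation that for the unipotent map $\phi$, a telescoping sum (Lemma~\ref{l:divide}) controls the solutions of this equation well enough to give the sharp exponent. For the lower bound we use the same pair of elements as \cite{BR}. Der\'e and Vandermeersch \cite{DV} have extended that lower bound to all finitely generated torsion-free nilpotent groups of class $d$.

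\bigskip

\noindent\textbf{An outline of the proof.}
Suppose that $t^sx$ conjugates $u=t^rp$ to $v=t^rq$, where $p,q,x\in\Z^d$ and $\ell(u),\ell(v)\le n$. In additive notation this means that $(\phi^r-I)x=\phi^sp-q$ (Section~\ref{s:prelim}). In Section~\ref{s:distance} we weight the coordinates of $\Z^d$ so that the powers $\phi^k$ with $|k|\le n$ are all close to $I$, and deduce that $p$ and $q$ have norm $O(n^d)$. That section ends with the lower bound.

If $r=0$, then $s$ can be read off from $p$ and $q$. If $r>0$, multiplying the conjugator by a power of $u$ makes $0\le s<r\le n$, and then $\phi^sp-q$ has norm $O(n^d)$. Since $\phi^r-I$ is roughly $r(\phi-I)$, the same bound holds for $(\phi-I)x$ (Section~\ref{s:divide}). This bounds every coordinate of $x$ but the last, which is central and can be discarded (Section~\ref{s:proof}).

\section{Preliminaries}\label{s:prelim}

As usual, $f\preceq g$ means that for some $C>0$ and all $n$ we have $f(n)\le Cg(Cn+C)+C$, while $f\simeq g$ means $f\preceq g\preceq f$. Word length $\ell$ refers to the generators $t,a_1,\dots,a_d$.

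We write $\Z^d$ additively, and for $p=\sum p_ia_i$ we put $|p|=\sum|p_i|$. Let $(r,p)$ denote $t^ra_1^{p_1}\cdots a_d^{p_d}$. Each element of $\G_d$ has exactly one such normal form, and
\begin{equation}\label{e:product}
(r,p)(s,x)=(r+s,\ \phi^sp+x).
\end{equation}
The first coordinate is the exponent sum of $t$, so
\begin{equation}\label{e:length}
|s|\ \le\ \ell(s,x)\ \le\ |s|+|x|,
\end{equation}
and conjugate elements have the same first coordinate. By \eqref{e:product}, the elements $u=(r,p)$, $v=(r,q)$ and $w=(s,x)$ satisfy $uw=wv$ if and only if
\begin{equation}\label{e:conj}
(\phi^r-I)\,x=\phi^sp-q.
\end{equation}

We have $\phi=I+N$, where $Na_i=a_{i+1}$ for $i<d$ and $Na_d=0$. As $N^d=0$, the binomial series terminates, and for every $k\in\Z$,
\begin{equation}\label{e:binom}
\phi^k-I=kN+\binom k2N^2+\dots+\binom k{d-1}N^{d-1}.
\end{equation}
The coefficients satisfy $\big|\binom kj\big|\le|k|^j$. Indeed, $\binom kj=\prod_{i=1}^j\frac{k-i+1}{i}$, and when $k\neq0$ each factor has absolute value at most $|k|$.

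\section{A weighted norm and distance}\label{s:distance}

Fix an integer $n\ge1$ for the rest of the article, and define a norm on $\Z^d$ by
$$
\|p\|=\sum_{i=1}^d(3n)^{d-i}\,|p_i| .
$$
(This is the classical rescaling that shrinks the off-diagonal entries of a Jordan block. The weights correspond to the dilations of the filiform Lie group recalled in \cite[\S3]{BR}.) Directly from the definition,
\begin{equation}\label{e:norm}
|p|\le\|p\|,\qquad \|a_i\|\le(3n)^{d-1},\qquad \|Np\|\le\frac{\|p\|}{3n}.
\end{equation}

\begin{lemma}\label{l:close}
If $|k|\le n$ and $p\in\Z^d$, then $\|\phi^kp-p\|\le\frac12\|p\|$, and hence $\|\phi^kp\|\le\frac32\|p\|$.
\end{lemma}

\begin{proof}
By \eqref{e:binom} and \eqref{e:norm}, $\|\phi^kp-p\|\le\sum_{j\ge1}n^j(3n)^{-j}\|p\|=\frac12\|p\|$.
\end{proof}

A first consequence is a version of the usual bound on normal forms (cf.~\cite[Lemma~3.2]{BR}).

\begin{lemma}\label{l:ball}
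If $\ell(r,p)\le n$, then $|r|\le n$ and $\|p\|\le\frac12(3n)^d$.
\end{lemma}

\begin{proof}
The bound on $r$ is in \eqref{e:length}. Take a word of length at most $n$ representing $(r,p)$ and multiply it out using \eqref{e:product}. Each letter $a_i^{\pm1}$ contributes a summand $\pm\phi^ka_i$ to $p$, where $k$ is the exponent sum of $t$ to the right of that letter. Since $|k|\le n$, Lemma~\ref{l:close} gives $\|p\|\le n\cdot\frac32(3n)^{d-1}=\frac12(3n)^d$.
\end{proof}

\subsection*{The lower bound in Theorem \ref{t:main}}

We use the familiar iterated commutators (cf.~\cite[Lemma~3.4]{BR}). Define words
$$
W_1=a_1^n,\qquad W_{i+1}=W_i^{-1}t^{-n}W_i\,t^n .
$$
Then $W_i$ has length at most $4^{i-1}n$ and represents the vector $(\phi^n-I)^{i-1}(na_1)\in\Z^d$. From \eqref{e:binom} and $N^d=0$ we get $(\phi^n-I)^{d-1}=n^{d-1}N^{d-1}$, so $W_d$ represents $n^da_d$. Thus
$$
u=(0,\,a_{d-1})\quad\text{and}\quad v=(0,\,a_{d-1}+n^da_d)
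$$
both have length at most $4^dn$. As $\phi^sa_{d-1}=a_{d-1}+sa_d$, equation \eqref{e:conj} says that $(s,x)$ conjugates $u$ to $v$ exactly when $s=n^d$. So $u$ and $v$ are conjugate, and by \eqref{e:length} every conjugator has length at least $n^d$. Therefore
$$
\CL_{\G_d}(4^dn)\ge n^d .
$$

\section{Dividing by $\phi^r-I$}\label{s:divide}

To make use of \eqref{e:conj}, we must pass from a bound on $(\phi^r-I)x$ to a bound on $x$. The last coordinate of $x$ does not enter into the equation, but the others are recorded by $Nx$.

\begin{lemma}\label{l:divide}
If $1\le r\le n$ and $x\in\Z^d$, then $\|(\phi^r-I)x\|\ge\frac r2\,\|Nx\|$.
\end{lemma}

\begin{proof}
Put $y=Nx=\phi x-x$. Then
$$
(\phi^r-I)x=y+\phi y+\dots+\phi^{r-1}y .
$$
By Lemma~\ref{l:close}, each summand is within $\frac12\|y\|$ of $y$. So the sum is within $\frac r2\|y\|$ of $ry$, and its norm is at least $\frac r2\|y\|$.
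\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

Only the upper bound remains, and we prove it in the following form.

\begin{proposition}\label{p:upper}
If $u,v\in\G_d$ are conjugate and $\ell(u),\ell(v)\le n$, then $uw=wv$ for some $w\in\G_d$ with $\ell(w)\le 3^{d+1}n^d$.
\end{proposition}

\begin{proof}
Write $u=(r,p)$ and $v=(r,q)$. Inverting both $u$ and $v$ changes neither their lengths nor the set of conjugators, so we may assume that $r\ge0$. Put $M=(3n)^d$. By Lemma~\ref{l:ball}, $r\le n$ and $\|p\|,\|q\|\le M/2$. Let $w=(s,x)$ be any element with $uw=wv$.

\medskip
\noindent\textbf{The case $r=0$.}
Equation \eqref{e:conj} reads $q=\phi^sp$, so $t^s$ is also a conjugator. If $Np=0$, then $q=p$ and the identity is a conjugator. Otherwise, let $j\ge1$ be maximal with $N^jp\ne0$. Then \eqref{e:binom} gives
$$
N^{j-1}(q-p)=N^{j-1}(\phi^s-I)p=s\,N^jp .
$$
The non-zero integer vector $N^jp$ has norm at least $1$, and $N$ does not increase norms. Hence $\ell(t^s)=|s|\le\|q-p\|\le M$.

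\medskip
\noindent\textbf{The case $r>0$.}
For every $k\in\Z$, the element $u^kw$ is a conjugator with first coordinate $kr+s$, so we may assume that $0\le s<r\le n$. Since $a_d$ is central, we may also assume that $x_d=0$, and then $|x|=|Nx|$. Using \eqref{e:norm}, then Lemma~\ref{l:divide} with \eqref{e:conj}, and then Lemma~\ref{l:close}, we find that
$$
|x|\ \le\ \|Nx\|\ \le\ 2\,\|\phi^sp-q\|\ \le\ 3\|p\|+2\|q\|\ \le\ \tfrac52M .
$$
By \eqref{e:length}, $\ell(w)\le n+\frac52M\le 3M=3^{d+1}n^d$. This proves the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
The same argument shows that $\Z^m\rtimes_\phi\Z$ has $\CL(n)\simeq n^d$ whenever $\phi=I+N$ is an integer matrix with $N^d=0\neq N^{d-1}$ and $d\ge2$. Three changes are needed, and they affect only the constants. First, use the norm $\|p\|=\sum_{j=0}^{d-1}(3n)^j|N^jp|$, which satisfies \eqref{e:norm} apart from a constant factor in the middle inequality. Secondly, in the lower bound, replace $a_1,a_{d-1},a_d$ by $b,N^{d-2}b,N^{d-1}b$, where $b$ is a basis vector with $N^{d-1}b\ne0$. Thirdly, instead of arranging that $x_d=0$, note that $\ker N$ is central and is a direct summand of $\Z^m$, and arrange that $x$ lies in a fixed complement. There $N$ is injective, so $|x|\le C|Nx|$ with $C$ independent of $x$ and $n$.
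\end{remark}

\end{document}
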